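\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb}

\newtheorem{de}{Definition}[section]
\newtheorem{lem}[de]{Lemma}
\newtheorem{prop}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem{thm}[de]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[de]{Remark}
\newtheorem{ex}[de]{Example}

\newcommand{\dfn}[1]{\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ham}{Ham}

\title{The existence problem for Souriau's quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Souriau defined a quantum state for a prequantized symplectic manifold $X$ to be
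a positive definite function on the automorphism group of the prequantum bundle
for which commuting observables have their spectrum in their classical range.
Whether such a state exists has been unknown for every $X$ other than a point.
We prove that there is none when $X$ is closed, a Euclidean space, or the
cotangent bundle of a closed manifold, and more generally when $X$ has bounded
geometry. For arbitrary $X$, we show that a quantum state is trivial on all
compactly supported Hamiltonian flows, and is never continuous.
Nevertheless, quantum states exist in every dimension: using Lagrangian spectral
invariants, we construct one on the complement of any Bohr--Sommerfeld
Lagrangian torus. For surfaces of finite type, we determine exactly when a
quantum state exists. For example, an open disc has one if and only if its area
is an integer multiple of $2\pi$.
\end{abstract}

\maketitle

\tableofcontents

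\section{Introduction}

Quantization should turn the symmetries of a classical system into unitary
operators. Kostant and Souriau~\cite{Ko,So1} identified the relevant group of
symmetries: it is the group $G$ of automorphisms of a circle bundle with
connection over the phase space $X$. It is much less clear which representations
of $G$ deserve to be called quantum. Geometric quantization usually chooses a
polarization at this point, at the cost of discarding most of $G$.
Souriau~\cite{So2,So3} proposed instead to keep the whole group and to impose
one spectral condition. The condition is elementary, and is stated in full in
Definition~\ref{de:state}.

There is a long history of obstructions to quantization. The theorems of
Groenewold~\cite{Gr} and Van Hove~\cite{VH} concern Euclidean space, and later
results, such as those of Gotay, Grabowski and Grundling~\cite{GGG} and of
Ginzburg and Montgomery~\cite{GM}, treat compact phase spaces. They rest on
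hypotheses such as irreducibility or finite dimensionality, which Souriau does
not impose. His condition has been studied in depth for finite-dimensional Lie
subgroups of $G$, by Ziegler~\cite{Zi} and by Howe and Ziegler~\cite{HZ}, and for
those groups there are many examples. For $G$ itself, Ziegler~\cite{Zi} showed
that the prequantization representations of the plane and the torus do not
satisfy the condition, and observed that Van Hove's theorem does not exclude
other solutions. Following Souriau, he calls the task of finding one the
\emph{problem of geometric quantization}, and he records in~\cite[Section~3]{Zi}
that existence is unknown whenever $X$ is not a point.

The problem can be put as follows. A function $f$ on $X$ with complete
Hamiltonian flow determines an element $\exp(f)$ of $G$. A \emph{quantum state}
is a normalized positive definite function $m$ on $G$ such that
\[
  \Big| \sum_j c_j \, m(\exp f_j) \Big| \leq \sup_{x \in X} \Big| \sum_j c_j \, e^{i f_j(x)} \Big|
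\]
for all complex numbers $c_j$ and all Poisson commuting complete functions $f_j$.
No continuity is assumed. The question is whether such an $m$ exists.

Our first main result is that the answer is negative for the standard phase
spaces. We prove in Corollary~\ref{co:nogo} that there is no quantum state if $X$
has bounded geometry. This includes all closed symplectic manifolds, $\R^{2n}$,
and the cotangent bundles of closed manifolds, with any prequantization.
Without any hypothesis on $X$, we show in Corollary~\ref{co:discont} that a
quantum state takes the value $1$ on every compactly supported Hamiltonian flow,
and that it is discontinuous along some smooth path in $G$. So a quantum state
can never detect an observable supported in a compact region.

One might then expect that quantum states never exist. Our second main result,
Theorem~\ref{th:exist}, shows that they do. They can be found at an end of $X$
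which looks like the zero section of $T^*T^n$, provided that a holonomy condition
holds there. In particular, the complement of a Bohr--Sommerfeld Lagrangian torus
has a quantum state. For surfaces of finite type, the two results fit together
to give a necessary and sufficient condition (Theorem~\ref{th:surfaces}). We do
not obtain such a condition for all open manifolds; for instance, our methods do
not decide the case of $\R^4 \setminus \{0\}$.

The proofs use ideas from symplectic topology. The non-existence proof combines
Banyaga's fragmentation and simplicity arguments~\cite{Ba} with the fact, central
to Hofer's geometry~\cite{Ho}, that small sets can be displaced by small
Hamiltonians. Displacement energy was related to quantum dynamics, in the
semiclassical setting, by Charles and Polterovich~\cite{CP}. The existence proof
pulls back quasimorphisms along a family of embeddings into $\C P^n$, as was done
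by Entov and Polterovich~\cite{EP} and by Biran, Entov and
Polterovich~\cite{BEP}. We arrange that the defects tend to zero, so that a limit
is a homomorphism. That principle comes from work of Cristofaro-Gardiner,
Humili\`ere, Mak, Seyfaddini and Smith~\cite{C1,C2} and of Polterovich and
Shelukhin~\cite{PS} on groups of area-preserving maps. To verify Souriau's
inequalities for the limit, we use a theorem of Mak, Sun and
Varolgunes~\cite{MSV}.

\medskip

The paper is arranged as follows.

In Section~\ref{se:background}, we fix notation for prequantum bundles and
restate Souriau's condition as an inequality for operator norms
(Lemma~\ref{le:gns}).

In Section~\ref{se:vanishing}, we show that a quantum representation kills every
flow whose support can be displaced cheaply (Lemma~\ref{le:displace}). We then
write an arbitrary flow with bounded data as a finite product of such flows
(Theorem~\ref{th:vanish}), and deduce the non-existence results.

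In Section~\ref{se:existence}, we construct quantum states.
Subsection~\ref{ss:ends} describes the ends that we use, and
Subsection~\ref{ss:spectral} collects the results that we need from Floer theory.
The construction is carried out in Subsection~\ref{ss:construction}.
In Subsection~\ref{ss:examples}, we show by examples that the holonomy condition
cannot be dropped, and we treat surfaces.

\medskip

Throughout, $(X,\omega)$ is a connected symplectic manifold of dimension $2n>0$,
second countable and without boundary. All functions on manifolds are smooth. We
write $B(r)$ for the open ball of radius $r$ about the origin in $\R^{2n}$, and
we use units in which $\hbar = 1$.

\section{Background on prequantization and quantum states}\label{se:background}

The material in this section is known, and~\cite{Zi} is a convenient reference.

\begin{de}[\cite{Ko,So1}]
A \dfn{prequantization} of $X$ is a principal $\R/2\pi\Z$-bundle
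$\varpi : P \to X$ with a connection form $\alpha$ such that
$d\alpha = \varpi^*\omega$. We write $G$ for the group of diffeomorphisms of $P$
that preserve $\alpha$.
\end{de}

We fix a prequantization from now on. Each $g \in G$ commutes with the circle
action and covers a symplectomorphism $\bar g$ of $X$. If two elements of $G$
cover the same map on a connected open set, then over that set they differ by a
constant rotation of the fibers.

A function $f$ on $X$ has a Hamiltonian vector field $\xi_f$, defined by
$\omega(\xi_f,\cdot) = -df$. This has a unique lift $Z_f$ to $P$ with
$\alpha(Z_f) = f \circ \varpi$, and $Z_f$ preserves $\alpha$. We call $f$
\dfn{complete} if $\xi_f$ is complete, and then write $\exp(f) \in G$ for the
time-one flow of $Z_f$. For $g \in G$, we have
\begin{equation}\label{eq:conj}
  g \exp(f) g^{-1} = \exp(f \circ \bar g^{-1}).
\end{equation}
We say that $f$ and $h$ \dfn{commute} if their Poisson bracket vanishes, or
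equivalently if $[Z_f,Z_h]=0$. If they are also complete, then so is $f+h$, and
$\exp(f+h) = \exp(f)\exp(h)$.

Similarly, a time-dependent Hamiltonian $H : [0,1] \times X \to \R$ is complete
if it generates an isotopy $\phi_H^t$ of $X$ by diffeomorphisms. It then
generates an isotopy $\hat\phi_H^t$ in $G$. The complete Hamiltonians form a
group, with product and inverse
\[
  (H \# K)_t = H_t + K_t \circ (\phi_H^t)^{-1}
  \qquad\text{and}\qquad
  \bar H_t = -H_t \circ \phi_H^t .
\]
The map $H \mapsto \hat\phi_H^1$ is a homomorphism, and we denote its image by
$G_0$. We will often use the formula
$(\bar H \# K)_t = (K_t - H_t) \circ \phi_H^t$.

\begin{de}[\cite{So2,So3}]\label{de:state}
A \dfn{quantum state} for $X$ is a positive definite function $m : G \to \C$ with
$m(\id) = 1$ such that
\begin{equation}\label{eq:state}
  \Big| \sum_{j=1}^k c_j \, m(\exp f_j) \Big| \leq \sup_X \Big| \sum_{j=1}^k c_j \, e^{i f_j} \Big|
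\end{equation}
for all $k$, all $c_j \in \C$ and all pairwise commuting complete functions
$f_1, \ldots, f_k$. A \dfn{quantum representation} is a unitary representation
$U$ of $G$ on a non-zero Hilbert space such that, for the same data,
\begin{equation}\label{eq:rep}
  \Big\| \sum_{j=1}^k c_j \, U(\exp f_j) \Big\| \leq \sup_X \Big| \sum_{j=1}^k c_j \, e^{i f_j} \Big| .
\end{equation}
Here $G$ is regarded as an abstract group.
\end{de}

The operator in~\eqref{eq:rep} is normal, so its norm is its numerical radius.
Thus $U$ is quantum if and only if $g \mapsto \langle v, U(g) v\rangle$ is a
quantum state for every unit vector $v$, which is the definition used
in~\cite{Zi}. The next result is due to Souriau~\cite[5.2b]{So2}. We include a
proof.

\begin{lem}\label{le:gns}
The GNS representation of a quantum state is a quantum representation.
\end{lem}

\begin{proof}
Let $U$ be the representation and $v$ its cyclic unit vector, so that
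$m(g) = \langle v, U(g)v\rangle$. Let $T = \sum c_j U(\exp f_j)$ and
$M = \sup |\sum c_j e^{if_j}|$. For each $l \geq 1$, the operator $(T^*T)^l$ is an
expression of the same form as $T$, and the corresponding function is
$|\sum c_j e^{if_j}|^{2l}$. So~\eqref{eq:state} gives
$\langle v, (T^*T)^l v\rangle \leq M^{2l}$. By~\eqref{eq:conj}, the same holds with
$v$ replaced by any $U(g)v$. Hence the spectral projection of $T^*T$ for the
interval $(M^2,\infty)$ kills every $U(g)v$. These vectors span a dense subspace,
so $\|T\| \leq M$.
\end{proof}

Two special cases of~\eqref{eq:rep} will be used repeatedly. For a complete
function $h$ and a constant $c$,
\begin{equation}\label{eq:basic}
  \|U(\exp h) - 1\| \leq \sup |h|
  \qquad\text{and}\qquad
  U(\exp c) = e^{ic}.
\end{equation}

\section{Quantum representations and bounded geometry}\label{se:vanishing}

The aim of this section is Theorem~\ref{th:vanish}, which says that a quantum
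representation is trivial on a large class of flows. When $X$ has bounded
geometry, this class contains the constants, which contradicts~\eqref{eq:basic}.

\subsection{Flows with small support}

We begin with two lemmas. The first is where Souriau's inequalities enter. They
only constrain autonomous flows, and the second lemma lets us reduce to those.

\begin{lem}\label{le:displace}
Let $U$ be a quantum representation, and let $f$ and $h$ be complete functions.
If $\sup|h| < 1/2$ and $\phi_h^1(\supp f) \cap \supp f = \emptyset$, then
$U(\exp f) = 1$.
\end{lem}

\begin{proof}
Let $f' = f \circ (\phi_h^1)^{-1}$, and put
\[
  V = U(\exp h), \qquad A = U(\exp f) - 1, \qquad A' = U(\exp f') - 1 .
\]
By~\eqref{eq:conj}, $A' = VAV^{-1}$, and so
$\|A - A'\| = \|AV - VA\| \leq 2\|V-1\|\,\|A\|$. The functions $f$ and $f'$ have
disjoint supports. Thus they commute, and $(e^{-if}-1)(e^{if'}-1) = 0$. It
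follows from~\eqref{eq:rep} that $A^*A' = 0$. Therefore
\[
  \|A\|^2 = \|A^*A\| = \|A^*(A-A')\| \leq 2\|V-1\|\,\|A\|^2 .
\]
Since $\|V-1\| < 1/2$ by~\eqref{eq:basic}, we conclude that $A=0$.
\end{proof}

For $\eps>0$, let $\cH$ be the Fr\'echet space of smooth functions on
$[0,1] \times \R^{2n}$ supported in $[0,1] \times \bar B(3\eps)$.

\begin{lem}\label{le:auto}
For each bounded subset $\mathcal{B}$ of $\cH$, there is an integer $\nu$ such
that, for every $H \in \mathcal{B}$, we can write
$\phi_H^1 = \phi_{h_1}^1 \cdots \phi_{h_\nu}^1$ with time-independent functions
$h_l$ supported in $\bar B(4\eps)$.
\end{lem}

\begin{proof}
Banyaga~\cite{Ba} proved that the kernel of the Calabi homomorphism on the group
$\Ham_c(B(4\eps))$ of compactly supported Hamiltonian diffeomorphisms is simple.
The subgroup generated by the autonomous flows is normal, meets this kernel
non-trivially, and takes every value of the Calabi homomorphism. So it is the
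whole group.

Let $A_\nu \subseteq \cH$ be the set of those $H$ which have a factorization of
length $\nu$ as in the statement. We have just seen that
$\cH = \bigcup_\nu A_\nu$. The flow of $H$ depends continuously on $H$ in the
$C^\infty$ topology, so $\cH$ is a Polish group under $\#$. The set $A_\nu$ is
closed under inversion, and $A_\nu \# A_{\nu'} \subseteq A_{\nu+\nu'}$. Moreover,
$A_\nu$ is the projection of the closed set of tuples $(H,h_1,\ldots,h_\nu)$
satisfying the equation, so it is analytic and has the Baire
property~\cite[Theorem~21.6]{Ke}. By the Baire category theorem, some $A_\nu$ is
non-meager. By Pettis's theorem~\cite[Theorem~9.9]{Ke}, $A_{2\nu}$ is then a
neighborhood of the identity.

The closure of $\mathcal{B}$ is compact, by the Arzel\`a--Ascoli theorem, so it is
covered by finitely many translates of $A_{2\nu}$. Each translate lies in some
$A_{\nu'}$, and the result follows.
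\end{proof}

\subsection{Uniform atlases}

To apply Lemma~\ref{le:auto} in infinitely many charts at once, we need control
over the changes of coordinates. This subsection gives the definition and the
main examples.

\begin{de}\label{de:atlas}
A \dfn{uniform atlas} for a closed subset $C \subseteq X$ consists of a number
$r>0$ and a family of symplectic embeddings $\kappa_i : B(2r) \to X$ such that:
\begin{enumerate}
\item the sets $\kappa_i(B(r))$ cover $C$;
\item the images of the $\kappa_i$ form a locally finite family in $X$, and there
is an integer $d$ such that each meets at most $d$ others;
\item the derivatives of each order of the maps $\kappa_j^{-1}\kappa_i$ are
bounded, independently of $i$ and $j$.
\end{enumerate}
A function $f$ is \dfn{controlled} if its support lies in a closed set with a
uniform atlas for which the functions $f \circ \kappa_i$, and their derivatives of
each order, are bounded independently of $i$. We say that $X$ has \dfn{bounded
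geometry} if $X$ itself has a uniform atlas.
\end{de}

A uniform atlas can be \dfn{subdivided}. Given $0 < \eps < r/20$, choose a finite
set $S \subseteq B(r)$ such that the balls of radius $\eps$ about its points cover
$B(r)$. The charts $x \mapsto \kappa_i(z+x)$, for $z \in S$, are defined on
$B(20\eps)$, and their restrictions to $B(\eps)$ cover $C$. They satisfy (2), with
a larger $d$, and (3).

\begin{ex}\label{ex:bounded}\
\begin{enumerate}
\item Every compact set has a finite uniform atlas, by Darboux's theorem. So
compactly supported functions are controlled, and closed manifolds have bounded
geometry.

\item Balls centered at the points of a lattice show that $\R^{2n}$ has bounded
geometry. Using a fine lattice, we see that a closed subset of $\R^{2n}$ at
positive distance from the complement of an open set $X$ has a uniform atlas in
$X$. The same applies to the cylinder $T^*S^1$.

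\item A surface which is the union of a compact set and finitely many standard
half-cylinders $S^1 \times [0,\infty)$ has bounded geometry. On each half-cylinder
we use the translates of finitely many charts.

\item The completion $X$ of a Liouville domain $W$ has bounded geometry. In
particular, so does the cotangent bundle of a closed manifold. To see this, let
$\psi$ be the time $\log 4$ map of the Liouville flow, so that
$\psi^*\omega = 4\omega$. Let $W'$ be the closure of $\psi(W) \setminus W$. Choose
finitely many Darboux charts $\kappa_i$, defined near $\bar B(2r)$ and with images
in a small neighborhood of $W'$, such that the sets $\kappa_i(B(r))$ cover $W'$.
For $k \geq 0$, the map
\[
  \kappa_{i,k}(x) = \psi^k \kappa_i(2^{-k}x)
\]
is a Darboux chart on $B(2^{k+1}r)$. If the images of $\kappa_{i,k}$ and
$\kappa_{j,l}$ meet, then $|k-l|$ is bounded, and the change of coordinates is
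$x \mapsto 2^l\tau(2^{-k}x)$, with $\tau$ in a fixed finite list. So these changes
of coordinates are uniformly Lipschitz, with uniformly bounded derivatives of
each positive order. Now restrict $\kappa_{i,k}$ to small balls of a fixed radius,
centered at the points of a fixed fine lattice in $B(2^kr)$. The Lipschitz bound
gives condition (2). Adding finitely many charts to cover $W$, we get a uniform
atlas.
\end{enumerate}
\end{ex}

\subsection{The vanishing theorem}

We now put the local statements together.

\begin{thm}\label{th:vanish}
Every controlled function $f$ is complete, and $U(\exp f) = 1$ for every quantum
representation $U$.
\end{thm}

\begin{proof}
Choose a function $w$ with compact support in $B(20)$ whose time-one flow
displaces $\bar B(4)$ from itself. Then $w_\eps(x) = \eps^2 w(x/\eps)$ is supported
in $B(20\eps)$, and its time-one flow displaces $\bar B(4\eps)$. Fix a small $\eps$
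with $\sup|w_\eps| < 1/2$. After subdividing, we may assume that the charts
$\kappa_i$ which control $f$ are defined on $B(20\eps)$, and that the sets
$\kappa_i(B(\eps))$ cover $\supp f$. By condition (2), we can color the charts with
colors $1, \ldots, d+1$ so that charts of the same color have disjoint images.

Let $\beta$ be a function supported in $B(2\eps)$ and equal to $1$ on $B(\eps)$.
Let $\beta_s$ be the sum of the functions $\beta \circ \kappa_i^{-1}$, extended by
zero, over the charts of color $s$. Define
\[
  f_s = f \cdot \Big( 1 - \prod_{j \leq s} (1-\beta_j) \Big),
  \qquad 0 \leq s \leq d+1 .
\]
Then $f_0 = 0$ and $f_{d+1} = f$, and $f_s - f_{s-1}$ is supported in the union of
the sets $\kappa_i(\bar B(2\eps))$ of color $s$. By conditions (2) and (3), the
derivatives of each order of the functions $f_s \circ \kappa_i$ are uniformly
bounded. In particular, the trajectory of $f_s$ through any point of $\supp f$
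exists for a uniform time. All other points are fixed, so $f_s$ is complete.

Put $u_s = f_s/k$, where the integer $k$ is so large that, in every chart and for
$|t| \leq 1$, the flow of each $u_s$ moves points of $B(10\eps)$ by less than
$\eps$. Fix $s \geq 1$. The element $\exp(u_{s-1})^{-1}\exp(u_s)$ equals
$\hat\phi_H^1$, where
\[
  H_t = (u_s - u_{s-1}) \circ \phi_{u_{s-1}}^t .
\]
This Hamiltonian is supported in the union of the sets $\kappa_i(\bar B(3\eps))$
of color $s$. As $i$ runs over these charts, the functions $H_t \circ \kappa_i$
form a bounded subset of $\cH$, by the usual estimates for the derivatives of a
flow. So Lemma~\ref{le:auto} factors their time-one maps into autonomous flows,
of functions $h_{i,1}, \ldots, h_{i,\nu}$, with $\nu$ independent of $i$. Set
\[
  h_l = \sum_i h_{i,l} \circ \kappa_i^{-1}
  \qquad\text{and}\qquad
  h = \sum_i w_\eps \circ \kappa_i^{-1},
\]
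where the sums are over the charts of color $s$. The sums are locally finite, and
their terms have disjoint compact supports, so $h_l$ and $h$ are smooth and
complete. We claim that
\[
  \hat\phi_H^1 = \exp(h_1) \cdots \exp(h_\nu).
\]
Both sides cover the same diffeomorphism of the connected manifold $X$. Both are
the identity over the non-empty complement of the sets $\kappa_i(\bar B(4\eps))$ of
color $s$. So they agree.

Now $\sup|h| < 1/2$, and $\phi_h^1$ displaces the support of each $h_l$. By
Lemma~\ref{le:displace}, $U(\exp h_l) = 1$ for each $l$. Thus
$U(\exp u_s) = U(\exp u_{s-1})$ for each $s$. It follows that
$U(\exp(f/k)) = 1$, and hence that $U(\exp f) = 1$.
\end{proof}

\begin{cor}\label{co:nogo}
If $X$ has bounded geometry, then there is no quantum state for $X$. In
particular, this holds for every prequantization of a closed symplectic manifold,
of $\R^{2n}$, or of the cotangent bundle of a closed manifold.
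\end{cor}

\begin{proof}
A quantum state would give a quantum representation $U$, by Lemma~\ref{le:gns}.
The constant function $1$ is controlled, so $U(\exp 1) = 1$. But
$U(\exp 1) = e^{i}$ by~\eqref{eq:basic}.
\end{proof}

\begin{cor}\label{co:discont}
Let $m$ be a quantum state for an arbitrary $X$. Then $m(\exp f) = 1$ for every
compactly supported $f$. Moreover, there is a smooth path $g_t$ in $G$ such that
$t \mapsto m(g_t)$ is discontinuous.
\end{cor}

\begin{proof}
The first statement follows from Lemma~\ref{le:gns} and
Theorem~\ref{th:vanish}. For the second, let $h \geq 0$ be a proper function on
$X$, and let $\beta$ be a compactly supported function on $\R$ with $\beta(0)=1$.
Put $g_t = \exp(\pi \beta(t^2h))$. This is smooth as a map $\R \times P \to P$. We
have $m(g_t) = 1$ for $t \neq 0$, while $m(g_0) = e^{i\pi} = -1$.
\end{proof}

\begin{rem}
Ziegler~\cite[Section~3]{Zi} raises the possibility of selecting, among the many
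quantum states of a Lie group for a coadjoint orbit, those which extend to quantum
states on all of $G$. By Corollary~\ref{co:nogo}, none of them extends when the
orbit is compact or is $\R^{2n}$.
\end{rem}

\section{Quantum states at an end}\label{se:existence}

By Corollary~\ref{co:discont}, a quantum state must come from the behavior of
observables at infinity. In this section, we show that certain ends of finite
volume do give rise to quantum states. The idea is to evaluate a Hamiltonian on a
Lagrangian torus close to the end, by means of a spectral invariant. This
evaluation is additive up to an error proportional to the size of a neighborhood
of the end, and the error disappears in the limit.

\subsection{Toral ends}\label{ss:ends}

Let $T^n = (\R/2\pi\Z)^n$. We give $T^*T^n = T^n \times \R^n$ the coordinates
$(q,p)$ and the symplectic form $d\lambda$, where $\lambda = \sum p_j\,dq_j$. For
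$b>0$, let
\[
  N_b = \{ 0 < |p| < b \} \quad\text{if } n \geq 2,
  \qquad\text{and}\qquad
  N_b = \{ 0 < p < b \} \quad\text{if } n = 1 .
\]
In both cases, $N_b$ is connected.

\begin{de}
A \dfn{toral end} of $X$ is a symplectic embedding of some $N_{b_0}$ into $X$ such
that, for each $b < b_0$, the image of $\{x \in N_{b_0} : |p(x)| \leq b\}$ is
closed in $X$. We identify $N_{b_0}$ with its image.
\end{de}

Over $N_{b_0}$, the form $\alpha - \varpi^*\lambda$ is a flat connection. We call
its holonomy the \dfn{limit holonomy} of the end. Explicitly, for a loop $\gamma$
in $N_{b_0}$ with a closed lift $\hat\gamma$ to $P$,
\begin{equation}\label{eq:hol}
  \hol(\gamma) = e^{-i \int_{\hat\gamma} (\alpha - \varpi^*\lambda)} .
\end{equation}

\begin{de}
A toral end is \dfn{integral} if $\hol(\gamma) = 1$ for every loop $\gamma$ in
$N_{b_0}$ whose class in $\pi_1(X)$ is central.
\end{de}

\begin{ex}\label{ex:torus}
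Let $T$ be a Lagrangian torus in a connected prequantized symplectic manifold $M$
of dimension at least $4$. By Weinstein's neighborhood theorem,
$X = M \setminus T$ has a toral end. The flat connection
$\alpha - \varpi^*\lambda$ extends across $T$, where it agrees with $\alpha$. So
the end is integral if $T$ is \dfn{Bohr--Sommerfeld}, that is, if $\alpha$ has
trivial holonomy on $T$.
\end{ex}

We fix a toral end until the end of Subsection~\ref{ss:construction}. The
following lemma is the reason that only a small neighborhood of the end matters.

\begin{lem}\label{le:confine}
Let $\psi_s$ be a smooth family of diffeomorphisms of $X$, indexed by a cube and
containing the identity. For each $b < b_0$, there is an $a>0$ such that
$\psi_s(N_a) \subseteq N_b$ for all $s$.
\end{lem}

\begin{proof}
The frontier $\Sigma$ of $N_b$ in $X$ is the compact set where $|p|=b$. So
$\bigcup_s \psi_s^{-1}(\Sigma)$ is compact. The closures of the sets $N_a$
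decrease to the empty set as $a \to 0$, so this compact set misses $N_a$ for some
$a<b$. For $x \in N_a$, the connected set $\{\psi_s(x)\}_s$ meets $N_b$ and misses
its frontier, and so lies in $N_b$.
\end{proof}

\subsection{Spectral invariants on projective space}\label{ss:spectral}

In this subsection, we state everything that we use from Floer theory.

Let $Y = \C P^n$, with a multiple $\omega_Y$ of the Fubini--Study form. In
action-angle coordinates, a dense open subset of $Y$ is identified with
$(T^n \times \Delta, d\lambda)$, where $\Delta \subseteq \R^n$ is an open simplex
with barycenter $0$. We choose the multiple so that $\Delta$ contains the ball of
radius $2$. The torus $\Lambda = T^n \times \{0\}$ is the Clifford torus. It is
monotone, with minimal Maslov number $2$, and the areas of the discs with boundary
on $\Lambda$ form a discrete group $\sigma\Z$, with $\sigma > 0$.

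\begin{thm}[\cite{EP,LZ,MSV}]\label{th:floer}
There are a constant $D$, a real-valued function $\ell$ on the time-dependent
Hamiltonians on $Y$, and a function $\zeta : C^\infty(Y) \to \R$ with the
following properties.
\begin{enumerate}
\item\label{it:cont} $|\ell(H) - \ell(K)| \leq \sup |H-K|$.
\item\label{it:control}
$\int_0^1 \min_\Lambda H_t \, dt \leq \ell(H) \leq \int_0^1 \max_\Lambda H_t \, dt$.
\item\label{it:spec}
$\ell(H) = \int_0^1 H_t(\gamma(t))\,dt - \int u^*\omega_Y$ for some trajectory
$\gamma$ of $H$ with endpoints on $\Lambda$, and some half-disc $u$ bounded by
$\gamma$ and a path in $\Lambda$.
\item\label{it:quasi}
$\ell(H) + \ell(K) - D \leq \ell(H \# K) \leq \ell(H) + \ell(K)$.
\item\label{it:zeta} For $h \in C^\infty(Y)$ and $F \in C^\infty(\R)$, we have
$|\ell(h) - \zeta(h)| \leq D$ and $\zeta(F \circ h) = F(\zeta(h))$.
\end{enumerate}
\end{thm}

\begin{proof}
We explain how to assemble this from the references, using complex coefficients.
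The quantum homology of the Clifford torus is non-zero~\cite{Ch}. Let $\ell$ be
the Lagrangian spectral invariant of its unit, as defined by Leclercq and
Zapolsky. Then (\ref{it:cont}), (\ref{it:control}), (\ref{it:spec}) and the second
inequality in (\ref{it:quasi}) are the continuity, Lagrangian control, spectrality
and triangle inequality of~\cite[Section~1.1]{LZ}. The triangle inequality is
stated there for concatenations. It applies to $\#$ by the homotopy invariance and
normalization properties in the same section.

Let $c$ be the Hamiltonian spectral invariant of the unit of $QH_*(Y)$, which is
also subadditive. The module property~\cite[Section~1.3]{LZ} gives $\ell \leq c$.
Entov and Polterovich~\cite[Section~3]{EP} proved that $c$ is a quasimorphism, so
there is a constant $D$ with $c(H) + c(\bar H) \leq D$ for all $H$. Hence
\[
  \ell(K) \leq \ell(\bar H) + \ell(H \# K) \leq D - \ell(H) + \ell(H \# K),
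\]
which completes (\ref{it:quasi}). The same argument applies to $c$. We also get
$\ell(H) \geq -\ell(\bar H) \geq -c(\bar H) \geq c(H) - D$.

Let $\zeta(h) = \lim_{k \to \infty} c(kh)/k$ be the Entov--Polterovich
quasi-state. Then $\zeta(-h) = -\zeta(h)$, and both $\zeta(h)$ and $\ell(h)$ lie
in the interval $[c(h)-D, c(h)]$. Finally, Mak, Sun and
Varolgunes~\cite[Corollary~1.9]{MSV} proved that every involutive map has a heavy
fiber. For the single function $h$, this means that there is a $y \in \R$ such
that $\zeta(v) \geq \min_{h^{-1}(y)} v$ for all $v \in C^\infty(Y)$. Taking
$v = \pm F \circ h$ gives $\zeta(F \circ h) = F(y)$, and taking $F = \id$ gives
$y = \zeta(h)$.
\end{proof}

The \dfn{trace} of a set $S$ under $H$ is the set of all $(t, \phi_H^t(x))$ with
$t \in [0,1]$ and $x \in S$.

\begin{lem}\label{le:local}
If $H$ and $K$ agree near the trace of $\Lambda$ under $H$, then
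$\ell(H) = \ell(K)$.
\end{lem}

\begin{proof}
The Hamiltonian $\bar H \# K$ vanishes on $\Lambda$, so $\ell(\bar H \# K) = 0$ by
(\ref{it:control}). By (\ref{it:quasi}),
$\ell(K) \leq \ell(H) + \ell(\bar H \# K) = \ell(H)$. The traces of $\Lambda$ under
$H$ and $K$ coincide, so the reverse inequality follows by symmetry.
\end{proof}

\subsection{The construction}\label{ss:construction}

We now transport $\ell$ to the end of $X$. There are two parameters: $a$ is the
position of the torus, and $b$ is the size of the neighborhood in which it is
allowed to move.

For $0 < a < b < b_0$, let $T_a = T^n \times \{a e_1\} \subseteq N_b$, where $e_1$
is the first standard basis vector. Define an embedding
\[
  j = j_{a,b} : N_b \to Y, \qquad j(q,p) = \Big( q, \frac{p - a e_1}{b} \Big).
\]
Then $j(T_a) = \Lambda$ and
\begin{equation}\label{eq:pullback}
  j^*\lambda = (\lambda - a \, dq_1)/b .
\end{equation}
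In particular, $j^*\omega_Y = \omega/b$. So if $H$ has compact support in $N_b$,
then $j$ conjugates the flow of $H$ to the flow of $b^{-1} H \circ j^{-1}$, which
we extend by zero to $Y$.

Let $H$ be a complete Hamiltonian on $X$. We call $(a,b)$ \dfn{admissible} for $H$
if $\phi_H^t(T_a) \subseteq N_b$ for all $t \in [0,1]$. In this case, choose a
function $\beta$ with compact support in $N_b$ which equals $1$ near
$\bigcup_t \phi_H^t(T_a)$, and define
\[
  \ell_{a,b}(H) = b \, \ell\big( b^{-1} (\beta H) \circ j^{-1} \big).
\]
By Lemma~\ref{le:local}, this does not depend on $\beta$.

We will let $a \to 0$ first, and then $b \to 0$. To be precise, consider the sets
\[
  \{ (a,b) : 0 < b < b_1, \ 0 < a < \delta(b) \},
\]
where $0 < b_1 \leq b_0$ and $\delta$ is any function with $0 < \delta(b) \leq b$.
They form a filter base. We say that a statement holds \dfn{eventually} if it
holds on one of these sets. By Lemma~\ref{le:confine}, $(a,b)$ is eventually
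admissible for any given $H$.

\begin{prop}\label{pr:estimates}
Let $H$ and $K$ be complete Hamiltonians, let $f$ be a complete function, and let
$F \in C^\infty(\R)$ satisfy $|F'| \leq 1$. Then $F \circ f$ is complete, and
eventually:
\begin{enumerate}
\item $|\ell_{a,b}(H \# K) - \ell_{a,b}(H) - \ell_{a,b}(K)| \leq bD$;
\item $\ell_{a,b}(f) \leq \sup_X f$;
\item $|\ell_{a,b}(F \circ f) - F(\ell_{a,b}(f))| \leq 2bD$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma~\ref{le:confine}, the compact set
$Z = \bigcup_{s,t \in [0,1]} \phi_H^s\phi_K^t(T_a)$ eventually lies in $N_b$.
Choose $\beta$ equal to $1$ near $Z$. This cut-off can be used for each of $H$, $K$
and $H \# K$. The flows of $H$ and $\beta H$ agree near
$\bigcup_t \phi_K^t(T_a)$, so $(\beta H) \# (\beta K)$ agrees with $\beta(H \# K)$
near the trace of $T_a$ under $H \# K$. The claim now follows from
Lemma~\ref{le:local} and Theorem~\ref{th:floer}(\ref{it:quasi}).

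(2) This follows from Theorem~\ref{th:floer}(\ref{it:control}), since $\beta = 1$
on $T_a$.

(3) The flow of $F \circ f$ sends $x$ to $\phi_f^{tF'(f(x))}(x)$. So $F \circ f$ is
complete, and its trajectories from $T_a$, up to time $1$, stay in
$Z = \bigcup_{|s| \leq 1} \phi_f^s(T_a)$. Eventually $Z \subseteq N_b$. Choose
$\beta$ equal to $1$ near $Z$, and let $h = (\beta f) \circ j^{-1}$, extended by
zero to $Y$. Near $j(Z)$, the function $F \circ h$ agrees with
$(\beta \cdot (F \circ f)) \circ j^{-1}$. By Lemma~\ref{le:local},
\[
  \ell_{a,b}(F \circ f) = b \, \ell(b^{-1} F \circ h)
  \qquad\text{and}\qquad
  \ell_{a,b}(f) = b \, \ell(b^{-1} h).
\]
By Theorem~\ref{th:floer}(\ref{it:zeta}), these numbers are within $bD$ of
$F(\zeta(h))$ and $\zeta(h)$, respectively. The claim follows because
$|F'| \leq 1$.
\end{proof}

So far, $\ell_{a,b}(H)$ depends on the whole isotopy generated by $H$. The next
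result, which is the only place where integrality is used, will allow us to pass
to its endpoint in $G$.

\begin{prop}\label{pr:loops}
Suppose that the end is integral, and that $\hat\phi_H^1 = \id$. Then there are
constants $\cA \in 2\pi\Z$ and $k_1, k_2 \in \Z$ such that eventually
\[
  \ell_{a,b}(H) = \cA + 2\pi k_1 a + \sigma k_2 b .
\]
\end{prop}

\begin{proof}
Using Lemma~\ref{le:confine}, choose $a_0$ such that
$\phi_H^t(N_{a_0}) \subseteq N_{b_0/2}$ for all $t$. For $x \in N_{a_0}$, the
trajectory $\gamma_x(t) = \phi_H^t(x)$ is a loop in $N_{b_0}$. Its class in
$\pi_1(X)$ is central, because $(t,x) \mapsto \phi_H^t(x)$ is a map
$S^1 \times X \to X$ which restricts to the identity on $\{0\} \times X$. Hence
$\hol(\gamma_x) = 1$. A trajectory of $\hat\phi_H^t$ over $\gamma_x$ is a closed
lift, and $\alpha$ takes the value $H_t(\gamma_x(t))$ on its velocity. So
by~\eqref{eq:hol},
\[
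  \cA := \int_0^1 H_t(\gamma_x(t))\,dt - \int_{\gamma_x} \lambda \ \in\ 2\pi\Z .
\]
Since $N_{a_0}$ is connected, $\cA$ is independent of $x$. So is the integer
$k_1 = \frac{1}{2\pi}\int_{\gamma_x} dq_1$.

Let $\Omega$ be the set of admissible pairs with $a < a_0$, and let
$(a,b) \in \Omega$. The trajectories of $b^{-1}(\beta H) \circ j^{-1}$ which start
on $\Lambda$ are the loops $j \circ \gamma_x$ with $x \in T_a$. Contracting the
$p$-coordinate to zero gives a half-disc in $T^n \times \Delta$ bounded by
$j \circ \gamma_x$ and a path in $\Lambda$. Since $\lambda$ vanishes on $\Lambda$,
its area is $\int_{\gamma_x} j^*\lambda$. The area of any other such half-disc
differs from this by an element of $\sigma\Z$. From~\eqref{eq:pullback} and
Theorem~\ref{th:floer}(\ref{it:spec}), we get
\[
  k_2(a,b) := \frac{\ell_{a,b}(H) - \cA - 2\pi k_1 a}{\sigma b} \ \in\ \Z .
\]

It remains to show that $k_2$ is constant on $\Omega$. Near a given point of
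$\Omega$, we can use a single cut-off $\beta$, and then
$b^{-1}(\beta H) \circ j_{a,b}^{-1}$ varies continuously in the supremum norm. So
$k_2$ is continuous, by Theorem~\ref{th:floer}(\ref{it:cont}). Let $\rho(a)$ be the
maximum of $|p|$ on $\bigcup_t \phi_H^t(T_a)$. This is a continuous function of
$a$ with $a \leq \rho(a) < b_0/2$, and
\[
  \Omega = \{ (a,b) : 0 < a < a_0, \ \rho(a) < b < b_0 \}.
\]
Thus $\Omega$ is connected, and $k_2$ is constant.
\end{proof}

We can now prove the existence theorem.

\begin{thm}\label{th:exist}
If $X$ has an integral toral end, then there is a quantum state for $X$. It can be
chosen so that its restriction to $G_0$ is a unitary character.
\end{thm}

\begin{proof}
Choose an ultrafilter $\cU$ on the set of pairs $(a,b)$ which contains the filter
base above. Then $a$ and $b$ tend to $0$ along $\cU$. For a complete Hamiltonian
$H$, define
\[
  \chi(H) = \lim_{\cU} e^{i \ell_{a,b}(H)} .
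\]
The limit exists because the unit circle is compact. By
Proposition~\ref{pr:estimates}(1), $\chi$ is a homomorphism. By
Proposition~\ref{pr:loops}, $\chi(H) = 1$ whenever $\hat\phi_H^1 = \id$. So $\chi$
descends to a character of $G_0$. Let $m : G \to \C$ be the extension of this
character by zero. It is positive definite, being a matrix coefficient of the
representation of the abstract group $G$ induced from $\chi$.

We now verify~\eqref{eq:state}. Let $f_1, \ldots, f_k$ be commuting complete
functions, and let $c_1, \ldots, c_k \in \C$. After multiplying all of the $c_j$ by
a common non-zero scalar, we may assume that $\sum c_j \, m(\exp f_j)$ is real and
non-negative, and that $c_j = r_j e^{i\theta_j}$ with $0 \leq r_j \leq 1$. Put
\[
  h_j = r_j \cos(f_j + \theta_j)
  \qquad\text{and}\qquad
  h = \sum_j h_j = \operatorname{Re} \sum_j c_j e^{if_j} .
\]
The functions $h_j$ are complete and commute, so $h = h_1 \# \cdots \# h_k$. Using
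parts (3), (1) and (2) of Proposition~\ref{pr:estimates}, in that order, we find
that eventually
\begin{align*}
  \operatorname{Re} \sum_j c_j \, e^{i\ell_{a,b}(f_j)}
  &= \sum_j r_j \cos(\ell_{a,b}(f_j) + \theta_j) \\
  &\leq \sum_j \ell_{a,b}(h_j) + 2kbD \\
  &\leq \ell_{a,b}(h) + 3kbD
  \ \leq\ \sup_X h + 3kbD .
\end{align*}
Taking the limit along $\cU$ gives
\[
  \sum_j c_j \, m(\exp f_j) \leq \sup_X h \leq \sup_X \Big| \sum_j c_j e^{if_j} \Big| ,
\]
as required.
\end{proof}

Combining this with Example~\ref{ex:torus}, we obtain:

\begin{cor}\label{co:bs}
Let $M$ be a connected prequantized symplectic manifold of dimension at least $4$,
and let $T \subseteq M$ be a Bohr--Sommerfeld Lagrangian torus. Then there is a
quantum state for $M \setminus T$.
\end{cor}

\subsection{Complements of tori, and surfaces}\label{ss:examples}

In this last subsection, we compare the two halves of the paper. We first give an
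obstruction which accounts for the integrality hypothesis.

\begin{lem}\label{le:obstruct}
Let $f$ and $\beta$ be commuting complete functions such that
$\exp(2\pi f) = \id$ and $1-\beta$ is controlled. If $f(\supp\beta)$ is at positive
distance from $\Z$, then there is no quantum state for $X$.
\end{lem}

\begin{proof}
Suppose that $U$ is a quantum representation. By Theorem~\ref{th:vanish}
and~\eqref{eq:basic}, $U(\exp(\pi\beta)) = -1$. Therefore
\[
  \tfrac14 \big(1 + U(\exp(2\pi f))\big)\big(1 - U(\exp(\pi\beta))\big) = 1 .
\]
The corresponding function $\frac14(1+e^{2\pi i f})(1-e^{i\pi\beta})$ vanishes
outside $\supp\beta$, and its modulus is at most $|\cos \pi f|$. So its supremum
norm is less than $1$, which contradicts~\eqref{eq:rep}.
\end{proof}

\begin{ex}\label{ex:oscillator}
Let $n \geq 2$, and let $(f_j, q_j)$ be the action-angle coordinates on
$\R^{2n} = \C^n$, with $f_j = |z_j|^2/2$. The standard prequantization is the
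trivial bundle with $\alpha = d\theta + \sum f_j\,dq_j$. For positive numbers
$a_1, \ldots, a_n$, let $T$ be the torus on which $f_j = a_j$ for all $j$. Then
\emph{there is a quantum state for $\R^{2n} \setminus T$ if and only if every
$a_j$ is an integer}.

Indeed, if the $a_j$ are integers, then $T$ is Bohr--Sommerfeld, and
Corollary~\ref{co:bs} applies. Suppose that $a_j \notin \Z$. We have
$Z_{f_j} = \partial/\partial q_j$, so $\exp(2\pi f_j) = \id$. Let $\beta$ be a
function of $f_1, \ldots, f_n$ which equals $1$ near $T$ and is supported in a
small neighborhood of $T$. Then $1-\beta$ is controlled, by
Example~\ref{ex:bounded}(2), and Lemma~\ref{le:obstruct} applies.
\end{ex}

For surfaces, we use the theorem of Greene and Shiohama~\cite{GS}: two positive
area forms on a connected oriented surface are related by a diffeomorphism which
fixes each end, provided that they have the same total area and the same ends of
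finite area. Applying this to an annular neighborhood of a puncture, we see that
a puncture of finite area is a toral end, and that a puncture of infinite area has
a neighborhood which is a standard half-cylinder.

\begin{thm}\label{th:surfaces}
Let $X$ be obtained from a closed connected oriented surface by removing finitely
many points, possibly none. Give $X$ any area form and any prequantization.
\begin{enumerate}
\item If $\pi_1(X)$ is not abelian, then there is a quantum state for $X$ if and
only if some end has finite area.
\item If $\pi_1(X)$ is abelian, then there is a quantum state for $X$ if and only
if some end has finite area and trivial limit holonomy.
\end{enumerate}
\end{thm}

\begin{proof}
If no end has finite area, then $X$ has bounded geometry, by
Example~\ref{ex:bounded}(3), and Corollary~\ref{co:nogo} applies. So we assume that
some end has finite area.

If $\pi_1(X)$ is not abelian, then it is free of rank at least two, and so has
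trivial center. The fundamental group of each end injects into it. Thus every end
of finite area is integral, and Theorem~\ref{th:exist} applies. This proves (1).

In case (2), an end of finite area with trivial limit holonomy is integral, and
Theorem~\ref{th:exist} applies again. Suppose that there is no such end. The
surface $X$ is a disc or an annulus.

If it is a disc, we may take $X = \{f < p_0\} \subseteq \C$, where $f = |z|^2/2$,
and $\alpha = d\theta + f\,dq$, where $q = \arg z$. If it is an annulus, we may
take $X = S^1 \times I$ for an open interval $I \neq \R$. After a gauge
transformation and a translation of $I$, we have $\alpha = d\theta + f\,dq$, where
$f$ is now the coordinate on $I$. In both cases, $\exp(2\pi f) = \id$. Each end of
finite area is approached as $f$ tends to a finite value $p_0$, and its limit
holonomy around the circle is $e^{\pm 2\pi i p_0}$. By assumption, these values
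$p_0$ are not integers. Let $\beta$ be a function of $f$ which equals $1$ near
these one or two values, and is supported close to them. Then $1-\beta$ is
controlled, by Example~\ref{ex:bounded}(1) and (2). By Lemma~\ref{le:obstruct},
there is no quantum state.
\end{proof}

\begin{ex}\
\begin{enumerate}
\item An open disc of finite area $A$ has a quantum state if and only if
$A \in 2\pi\Z$.
\item The plane has no quantum state, but the punctured plane, with the
prequantization restricted from the plane, has one.
\item A prequantized closed surface has no quantum state, but it acquires one when
any point is removed.
\end{enumerate}
In (2) and (3), the limit holonomy is trivial because the connection extends over
the puncture.
\end{ex}

\end{document}
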